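\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\lar}{\longrightarrow}
\newcommand{\fp}{\mathcal{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[One mapping cone for arithmetic sequences]
{One Mapping Cone Resolves the Monomial Curve of an Arithmetic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
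Let $\mm=(m_0,\ldots,m_n)$ be an arithmetic sequence. Its semigroup ring is a graded module over $k[X_0,\ldots,X_n]$, where $X_i$ has weight $m_i$. Gimenez, Sengupta and Srinivasan found the minimal graded free resolution of this module by iterating mapping cones and cancelling redundant summands. We give a short self-contained proof of their theorem, with all the shifts and over any field. The semigroup ring is the cokernel of multiplication by $y^{m_0}-x^{m_n}$ between two Veronese modules of $k[x,y]$. A single mapping cone therefore resolves it, and this cone is minimal because the binomial lies in $(x^n,y^n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Monomial curves defined by arithmetic sequences form one of the few families of affine monomial curves whose syzygies are known in every embedding dimension; see the survey \cite{stamate}. Their equations were given by Patil \cite{patil}, and the Betti numbers of their tangent cones by Sharifan and Zaare-Nahandi \cite{sz}. After treating special cases in \cite{gss1}, Gimenez, Sengupta and Srinivasan determined the minimal graded free resolution in \cite{gss}.

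\medskip

The purpose of this article is to give a simpler proof of the main theorem of \cite{gss}. That theorem lists every graded free module in the resolution, and its best known consequence is the following.

\begin{quote}\it
For fixed $n$, the Betti numbers of the monomial curve of an arithmetic sequence $m_0<\cdots<m_n$ are a function of the residue of $m_0$ modulo $n$.
\end{quote}

Fix a field $k$ and an integer $n\ge1$, and put $R=k[X_0,\ldots,X_n]$. By an {\bf arithmetic sequence} $\mm=(m_0,\ldots,m_n)$ we mean positive integers $m_i=m_0+id$, with $d\geq 1$ and $\gcd(m_0,d)=1$, none of which lies in the semigroup generated by the others. The ideal $\fp$ of the associated curve is the kernel of the map $\varphi:R\to k[t]$, $X_i\mapsto t^{m_i}$. We write $m_0=an+b$ with $b\in[1,n]$.

\medskip

The proof in \cite{gss} starts from the known generators of $\fp$, namely the quadrics of the rational normal curve and $n-b+1$ further binomials. These binomials are adjoined one at a time. Each requires a colon ideal and a mapping cone, and a second induction identifies the summands that cancel. Oneto and Tamone \cite{ot} reached the result independently with an analogous tower of cones, locating the cancellations through formulas for all the maps. These are the proofs known to us. The closest precedents for ours are two cases in which a single cone was seen to be enough: $b=n$ in \cite{gss1}, and the Gorenstein case $b=2$ in \cite[Section~2]{gss}.

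\medskip

We show that a single cone is always enough. Let $X_i$ act on $k[x,y]$ as $x^{n-i}y^i$, and let $V_h$ be the span of the monomials of degree congruent to $h$ modulo $n$. Comparing monomials gives an exact sequence
$$
0\lar V_{n-b}\stackrel{f}{\lar}V_0\lar R/\fp\lar 0,
\qquad f=y^{m_0}-x^{m_n}.
$$
The key observation is that
$$
f=X_n^{a}\cdot y^b-X_0^{a+d}\cdot x^b,
$$
where $y^b$ and $x^b$ are themselves $R$-linear maps $V_{n-b}\to V_0$. Lifting these two maps separately to the minimal resolutions, we get a lifting of $f$ with entries in $(X_0,X_n)$. Its cone is minimal as it stands, and Theorem~\ref{mainThm} follows. There is no induction, colon ideal or cancellation, and the generators of $\fp$ come out of the proof instead of going into it.

\medskip

The other ingredients are classical. The modules $V_h$ are resolved by complexes of Eagon--Northcott type \cite[Section~A2.6]{eisenbud}. Taking cones of such complexes is a standard way to resolve projective subvarieties of scrolls; see Schreyer \cite{schreyer}, and \cite{lp} for curves on surface scrolls. Our contribution is to apply this idea to the affine curve by means of the two displays above. We need the weights of the syzygies of $V_h$, and we derive them from scratch. Thus the proof assumes only basic facts on minimal resolutions and Koszul complexes, the snake lemma, and the Auslander--Buchsbaum formula.

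\medskip

Section~\ref{secprelim} establishes the exact sequence and computes the syzygies of the $V_h$. Section~\ref{secmain} proves the theorem, along with its version in \cite{gss} for the ideals obtained by adjoining only some of the binomials. Section~\ref{secconsequences} deduces the Betti numbers, their periodicity under translation, and their agreement with those of the tangent cone.

\section{Preliminaries}\label{secprelim}

Let $\mm$ be an arithmetic sequence. We have $m_0>n$, since otherwise $(d+1)m_0$ would be a term of $\mm$. Hence
$$
m_0=an+b,\qquad m_n=(a+d)n+b,\qquad a\geq1,\quad b\in[1,n].
$$
From now on, we use only that $\gcd(m_0,d)=1$ and $m_0>n$.

\medskip

Make $T=k[x,y]$ an $R$-algebra by $X_i\mapsto x^{n-i}y^i$. The word {\it degree} refers to the total degree in $x$ and $y$. We also use the {\it weight}, with values in $\frac1n\mathbb{Z}$, given by
$$
\wt x=\frac{m_0}{n},\qquad \wt y=\frac{m_n}{n}=\frac{m_0}{n}+d,\qquad \wt X_i=m_i.
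$$
The map $R\to T$ preserves weights. Graded resolutions and shifts refer to the weight, so that $R(-w)$ is generated in weight $w$.

For $h\in[0,n-1]$, the {\it Veronese module} $V_h\subset T$ is the span of the monomials of degree congruent to $h$ modulo $n$. It is generated over $R$ by the monomials of degree $h$, and $T=V_0\oplus\cdots\oplus V_{n-1}$. In particular $V_0=R/J$, where $J=\ker(R\to T)$ is the ideal of the rational normal curve.

\subsection{The defining ideal as a Veronese module}

Set $f=y^{m_0}-x^{m_n}$. Both terms of $f$ have weight $m_0m_n/n$, and both have degree congruent to $b$ modulo $n$.

\begin{lemma}\label{ideal}
One has $J\subset\fp$ and $\fp/J=fV_{n-b}$.
\end{lemma}

\begin{proof}
The monomials of $V_0$ are the $x^{qn-v}y^v$ with $0\le v\le qn$, and such a monomial has weight $qm_0+vd$. The map $\varphi$ factors through the homomorphism $V_0\to k[t]$ that sends each monomial $\mu$ to $t^{\wt\mu}$. So $J\subset \fp$, and $\fp/J$ is spanned by the differences of two monomials of $V_0$ of equal weight. The product of $f$ with a monomial of $V_{n-b}$ is such a difference, whence $fV_{n-b}\subset\fp/J$.

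Conversely, let $\mu=x^{qn-v}y^v$ and $\mu'=x^{q'n-v'}y^{v'}$ have equal weight, with $v'\geq v$. Then $(q-q')m_0=(v'-v)d$. As $\gcd(m_0,d)=1$, there is an integer $\ell\geq0$ with $v'-v=\ell m_0$ and $q-q'=\ell d$. Therefore
$$
\mu'-\mu=x^{q'n-v'}y^{v}\,(y^{\ell m_0}-x^{\ell m_n})\in fT\cap V_0.
$$
Comparing degrees modulo $n$ gives $fT\cap V_0=fV_{n-b}$.
\end{proof}

\begin{remark}
When $\gcd(m_0,n)=1$, the lemma reflects the fact that $\mm$ generates the semigroup $\{w\in\mathbb N: nw\in m_0\mathbb N+m_n\mathbb N\}$. Such quotients of two-generated semigroups were studied by Rosales and Urbano-Blanco \cite{ru}.
\end{remark}

\subsection{The weighted resolutions of the Veronese modules}\label{secveronese}

What follows is an elementary form of the usual computation of Koszul cohomology on $\mathbb P^1$; compare \cite{green}. The complex $\bK$ and the cycles $z_i$ appear, for any number of variables, in \cite[Remark~3.2 and Lemma~4.1]{bcr}.

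\medskip

Let $\bK=\bigwedge(Te_0\oplus\cdots\oplus Te_n)$ be the Koszul complex with $\partial e_i=x^{n-i}y^i$, where $e_i$ has degree $n$ and weight $m_i$. It is the tensor product of $T$ with the Koszul resolution of $k$ over $R$. Hence $\Tor_s^R(V_h,k)$ is the sum of the components of $H_s(\bK)$ of degree congruent to $h$ modulo $n$. Let $Z_s\subset K_s$ be the module of cycles. For $i\in[0,n-1]$, the element
$$
z_i=ye_i-xe_{i+1}
$$
is a cycle of degree $n+1$ and weight $m_i+\wt y$. For $S\subset[0,n-1]$, let $z_S$ be the exterior product of the $z_i$, $i\in S$, in increasing order, with $z_\emptyset=1$. Subscripts $x$, $y$ and $xy$ will denote localization.

\begin{lemma}\label{cycles}
The complexes $\bK_x$ and $\bK_y$ are exact, and $Z_s$ is a free $T$-module with basis $\{z_S:\ |S|=s\}$.
\end{lemma}

\begin{proof}
Once $x$ is inverted, $e_0,z_0,\ldots,z_{n-1}$ is a basis of $K_1$. So the $z_S$ are linearly independent, and each element of $\bK_x$ is uniquely of the form $\alpha+e_0\wedge\beta$, where $\alpha$ and $\beta$ are $T_x$-combinations of the $z_S$. Its boundary is $x^n\beta$. The cycles of $\bK_x$ are thus the elements $\alpha$, and $\alpha=\partial(x^{-n}e_0\wedge\alpha)$. The same argument applies to $\bK_y$, with $e_n$ in place of $e_0$.

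A cycle of $\bK$ is therefore a combination of the $z_S$ both over $T_x$ and over $T_y$. By linear independence the two expressions agree, so the coefficients lie in $T_x\cap T_y=T$.
\end{proof}

\begin{notation}
As in \cite{gss}, $\sigma(n,p)$ is the multiset of the sums $\sum_{i\in S}i$, where $S$ runs over the $p$-element subsets of $[0,n-1]$. Thus $\sigma(n,0)=\{0\}$, and $\sigma(n,p)$ is empty for $p>n$. We put
$$
G(p,j)=\bigoplus_{r\in\sigma(n,p)}R(-[pm_0+jd+rd]),
$$
a free module of rank $\binom np$. We denote by $\bC^h$ the minimal graded free resolution of $V_h(hm_0/n)$; this shift places the generator $x^h$ in weight $0$.
\end{notation}

\begin{proposition}\label{veronese}
For $h\in[0,n-1]$ and $s\geq0$,
$$
C^h_s\cong\bigoplus_{j=s}^{h}G(s,j)\quad\text{if } s\le h,
\qquad\quad
C^h_s\cong\bigoplus_{j=h+1}^{s}G(s+1,j)\quad\text{if } s>h.
$$
In particular, $C^h_s=0$ for $s\geq n$.
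\end{proposition}

\begin{proof}
Let $N=T_{xy}/(T_x+T_y)$, which has $k$-basis $\{x^uy^v:u,v<0\}$. For a free $T$-module $M$, the difference map $M_x\oplus M_y\to M_{xy}$ has kernel $M$ and cokernel $M\otimes_T N$. By Lemma~\ref{cycles}, the complex $0\to Z_{s+1}\to K_{s+1}\to Z_s\to0$ consists of free modules and becomes exact when $x$ or $y$ is inverted. The snake lemma, applied to the difference maps of its three terms, gives an exact sequence
$$
K_{s+1}\stackrel{\partial}{\lar}Z_s\lar Z_{s+1}\otimes_T N\lar K_{s+1}\otimes_T N
$$
that preserves degrees and weights.

The first term is zero in degrees less than $(s+1)n$, and the last term is zero in all other degrees. So in degree $qn+h$, the homology $H_s(\bK)$ agrees with $Z_s$ if $q\le s$, and with $Z_{s+1}\otimes_T N$ if $q\geq s+1$. Consequently $\Tor_s^R(V_h,k)$ has a basis formed by the elements $x^uy^vz_S$ whose degree is of the form $qn+h$ and which satisfy one of
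$$
\text{(i)}\ \ |S|=s,\ \ u,v\geq0,\ \ q\le s;
\qquad
\text{(ii)}\ \ |S|=s+1,\ \ u,v<0,\ \ q\geq s+1.
$$

Put $p=|S|$. The degree of $x^uy^vz_S$ is $pn+(u+v+p)$. In case (i) we have $u+v+p\geq0$, and in case (ii) we have $u+v+p<n$. In both cases this forces $q=p$, so the condition on the degree is $u+v+p=h$. Write its solutions as $u=h-j$, $v=j-p$. Then (i) becomes $s\le j\le h$, and (ii) becomes $h+1\le j\le s$. Finally,
$$
\wt(x^{h-j}y^{j-p}z_S)=\wt(x^{h-j}y^j)+\sum_{i\in S}m_i
=\frac{hm_0}{n}+pm_0+jd+d\sum_{i\in S}i.
$$
Subtracting $hm_0/n$ gives the weights of the generators of $C_s^h$.
\end{proof}

We write $\bE=\bC^0$. This is the minimal resolution of $R/J$, that is, the Eagon--Northcott complex of the rational normal curve. Its terms are $E_0=R$ and $E_s=\bigoplus_{j=1}^sG(s+1,j)$ for $s\geq1$.

\subsection{Mapping cone}\label{seccone}

Let $M'\to M$ be an injective map of graded $R$-modules, and let $\psi:(\bC',\partial')\to(\bC,\partial)$ be a graded lifting of it to the minimal free resolutions. The complex $\cone(\psi)$ has terms $C_s\oplus C'_{s-1}$ and differential
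$$
\begin{pmatrix}\partial&\psi\\0&-\partial'\end{pmatrix}.
$$
By the long exact homology sequence, it resolves the cokernel of $M'\to M$. It is minimal if the entries of $\psi$ lie in $(X_0,\ldots,X_n)$.

\section{Construction of the minimal graded resolution}\label{secmain}

Following \cite{gss}, for $i\in[b,n]$ we set
$$
\Delta_i=X_n^aX_i-X_0^{a+d}X_{i-b},\qquad I_i=J+(\Delta_b,\ldots,\Delta_i),
$$
and we put $\delta=m_0(a+d+1)$. The curve corresponds to $i=n$, and the other values of $i$ take no extra work.

\begin{lemma}\label{key}
Let $i\in[b,n]$ and $h=i-b$.
\begin{enumerate}
\item One has $I_i/J=x^{n-i}fV_h$. In particular, $I_n=\fp$.
\item Multiplication by $x^{n-i}f$ from $V_h$ to $V_0$ lifts to a graded map of complexes $\psi:\bC^h(-\delta)\to\bE$ with entries in $(X_0,X_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\in[0,h]$, the image of $\Delta_{b+j}$ in $T$ is
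$$
x^{n-b-j}y^{j}\,(y^{an+b}-x^{(a+d)n+b})=x^{n-i}f\cdot x^{h-j}y^j,
$$
and the monomials $x^{h-j}y^j$ generate $V_h$. For $i=n$, compare with Lemma~\ref{ideal}.

(2) In the $R$-module $T$ we have
$$
x^{n-i}f=X_n^a\cdot x^{n-i}y^b-X_0^{a+d}\cdot x^{n-i+b}.
$$
The monomials $x^{n-i}y^b$ and $x^{n-i+b}$ have degree $n-h$, so multiplication by each of them is an $R$-linear map $V_h(hm_0/n)\to V_0$. These maps raise weights by $m_0+bd$ and $m_0$ respectively. Lift them to homogeneous maps of complexes $\eta,\xi:\bC^h\to\bE$, and take
\begin{equation}\label{psi}
\psi=X_n^a\,\eta-X_0^{a+d}\,\xi .
\end{equation}
Both terms raise weights by $\delta$, since $am_n+m_0+bd=m_0(a+d+1)$. The entries of $\psi$ lie in $(X_0,X_n)$ because $a\geq1$.
\end{proof}

We can now prove \cite[Theorem~3.8]{gss}.

\begin{theorem}\label{resIi}
For each $i\in[b,n]$, the ring $R/I_i$ is Cohen--Macaulay of codimension $n$, and $\cone(\psi)$ is its minimal graded free resolution. The terms of this resolution are $R$ in position $0$ and, in position $s\in[1,n]$,
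$$
E_s\ \oplus\
\begin{cases}
\displaystyle\bigoplus_{j=s-1}^{i-b}G(s-1,j)(-\delta)&\text{if } s\in[1,i-b+1],\\[4mm]
\displaystyle\bigoplus_{j=i-b+1}^{s-1}G(s,j)(-\delta)&\text{if } s\in[i-b+2,n].
\end{cases}
$$
\end{theorem}

\begin{proof}
Since $T$ is a domain, multiplication by $x^{n-i}f$ is injective. By Lemma~\ref{key} and Section~\ref{seccone}, $\cone(\psi)$ is a minimal resolution of $R/I_i$. Its terms are $E_s\oplus C^{i-b}_{s-1}(-\delta)$. By Proposition~\ref{veronese}, they are as stated and vanish for $s>n$. The Auslander--Buchsbaum formula then gives $\operatorname{depth}R/I_i\geq1$. On the other hand $\dim R/I_i\le1$, because $I_i/J$ is a nonzero ideal of the two-dimensional domain $V_0$. So the depth and the dimension both equal $1$.
\end{proof}

The case $i=n$, with the modules $G(p,j)$ written out, is the main theorem of \cite{gss}.

\begin{theorem}[Gimenez, Sengupta and Srinivasan]\label{mainThm}
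Let $\fp\subset R$ be the ideal of the monomial curve of an arithmetic sequence $\mm$ with common difference $d$, and let $m_0=an+b$ with $b\in[1,n]$. Then $R/\fp$ is Cohen--Macaulay of codimension $n$, with minimal graded free resolution
$$
0\lar F_n\lar E_{n-1}\oplus F_{n-1}\lar\cdots\lar E_1\oplus F_1\lar R\lar R/\fp\lar0 .
$$
Here
$$
E_s=\bigoplus_{j=1}^{s}\ \bigoplus_{r\in\sigma(n,s+1)}R(-[(s+1)m_0+jd+rd])\qquad\text{for } s\in[1,n-1],
$$
and
$$
F_s=
\begin{cases}
\displaystyle\bigoplus_{j=s-1}^{n-b}\ \bigoplus_{r\in\sigma(n,s-1)}\!\!R(-[m_0(a+d+s)+jd+rd])&\text{if } s\in[1,n-b+1],\\[5mm]
\displaystyle\bigoplus_{j=n-b+1}^{s-1}\ \bigoplus_{r\in\sigma(n,s)}\!\!R(-[m_0(a+d+s+1)+jd+rd])&\text{if } s\in[n-b+2,n].
\end{cases}
$$
\end{theorem}

\begin{remark}\label{misprint}
In the August 2011 version of \cite[Theorem~3.10]{gss}, the outer sums in the formula for $F_s$ are printed with the ranges $[0,n-b+1-s]$ and $[1,s-n+b-1]$. This is a slip in reindexing, which affects the shifts but not the ranks. The ranges above are those of \cite[Theorem~3.8]{gss}, from which that theorem is deduced, and they agree with the examples computed there; see Example~\ref{example}.
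\end{remark}

\section{Consequences}\label{secconsequences}

Counting ranks in Theorem~\ref{mainThm} gives \cite[Theorem~4.1]{gss}.

\begin{corollary}\label{betti}
The Betti numbers of $R/\fp$ are $\beta_0=1$ and
$$
\beta_s=s\binom n{s+1}+
\begin{cases}
(n-b+2-s)\dbinom n{s-1}&\text{if } s\in[1,n-b+1],\\[3mm]
(s-n+b-1)\dbinom ns&\text{if } s\in[n-b+2,n].
\end{cases}
$$
In particular, the Cohen--Macaulay type is $n$ if $b=1$, and $b-1$ otherwise.
\end{corollary}

\begin{remark}\label{uniform}
The construction also shows how the differentials depend on $\mm$. Give $x$, $y$ and $X_i$ the bidegrees $(1,0)$, $(0,1)$ and $(n-i,i)$. The modules $V_h$ and the maps $x^b,y^b:V_{n-b}\to V_0$ are bihomogeneous and do not otherwise involve $\mm$. For given $n$ and $b$, we may therefore choose bihomogeneous $\bE$, $\bC^{n-b}$, $\xi$ and $\eta$ once and for all. The weight is a linear function of the bidegree, so this choice serves every $\mm$ with $m_0\equiv b \pmod n$. The matrices in the resulting resolutions differ only through the two exponents $a$ and $a+d$ in \eqref{psi}.
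\end{remark}

\begin{example}\label{example}
For $\mm=(11,13,15,17,19)$ we have $n=4$, $a=d=2$, $b=3$ and $\delta=55$. The ring $R/\fp$ is the cokernel of
$$
y^{11}-x^{19}=X_4^2\cdot y^3-X_0^4\cdot x^3:\ V_1\lar V_0 .
$$
The modules $F_1$, $F_2$, $F_3$, $F_4$ are generated in the weights
$$
\{55,57\},\quad\{68,70,72,74\},\quad\{98,100,102,104\},\quad\{115,117\},
$$
as in \cite[Example~4.2]{gss}. The ranges quoted in Remark~\ref{misprint} would give $\{113,115\}$ for $F_4$.
\end{example}

Dropping the second term of \eqref{psi} resolves the tangent cone. This gives a direct proof of an equality known from \cite{sz} combined with \cite{gss}; see also \cite{hs,ot}.

\begin{corollary}
The associated graded ring of $R/\fp$ with respect to $(X_0,\ldots,X_n)$ has the same Betti numbers as $R/\fp$.
\end{corollary}

\begin{proof}
This ring is the quotient of $V_0$ by the ideal of the lowest degree forms of the elements of $\fp/J=fV_{n-b}$. The lowest degree form of a product $fg$ is $y^{m_0}$ times that of $g$, so this ideal is $y^{m_0}V_{n-b}$. With $\eta$ as in Remark~\ref{uniform}, multiplication by $y^{m_0}$ lifts to $X_n^a\eta$. The cone of $X_n^a\eta$ is minimal and has the same ranks as $\cone(\psi)$.
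\end{proof}

We end with the periodicity statement \cite[Theorem~4.11]{gss}. It is a case of a conjecture of Herzog and Srinivasan, since proved in general by Vu \cite{vu}.

\begin{corollary}
For $j>nd-m_0$, the Betti numbers of the monomial curve defined by $(m_0+j,\ldots,m_n+j)$ are periodic in $j$ with period $nd=m_n-m_0$.
\end{corollary}

\begin{proof}
Dividing the sequence by $g=\gcd(m_0+j,d)$ does not change the defining ideal. The new first term $(m_0+j)/g$ exceeds $n$ and is prime to the new difference $d/g$, so Corollary~\ref{betti} applies. Replacing $j$ by $j+nd$ leaves $g$ unchanged and adds $n(d/g)$ to the first term, which keeps its residue modulo $n$.
\end{proof}

\end{document}
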